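\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KV}{KL_{var}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\req}[1]{\par\noindent\textbf{Requires:} #1\par\noindent}

\title{An optimal and dimension-free Bernstein-von Mises bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dehaene proposed to assess the Laplace approximation $g$ of a log-concave density $f$ through the ``KL variance'' $\KV=\Var_g(\log f-\log g)$, which involves no normalizing constant. We determine exactly how large the Kullback-Leibler divergence can be for a given KL variance. For every log-concave $f$ and every Gaussian $g$, in every dimension and with no smoothness assumption,
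\[
KL(g,f)\le\Psi(\KV)\qquad\text{whenever }\KV<V_*=0.2820\ldots
\]
The function $\Psi$ satisfies $\Psi(V)\sim V/2$ as $V\to0$, and each of its values is attained by a one-dimensional Gaussian with an exponential tail. From $V_*$ onward no finite bound holds. For the Laplace approximation in dimension $p$, with third log-derivative bounded by $\Delta_3$, we also prove that $KL=\frac12\KV\,(1+\mathcal O(\Delta_3\sqrt p))$, and that this relative error is of optimal order.
\end{abstract}

\section*{Introduction}

A Gaussian approximation $g$ of a posterior $f$ is cheap to produce but hard to check, because the divergence $KL(g,f)$ depends on the unknown normalizing constant of $f$. Deterministic Bernstein-von Mises (BvM) theorems bound the error through quantities that are more accessible.

\citet{D19} proved such a theorem for log-concave $f$ on $\R^p$. If the standardized third log-derivative is at most $\Delta_3$ and $\Delta_3p^{3/2}\to0$, the Laplace approximation satisfies $KL(g_{LAP},f)=\mathcal O(\Delta_3^2p^3)$. The proof, together with simulations, led him to the rule
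\begin{equation}\label{eq:rule}
KL(g,f)\approx\tfrac12\KV(g,f),\qquad \KV(g,f)=\Var_{\theta\sim g}\left[\log f(\theta)-\log g(\theta)\right].
\end{equation}
He presented \eqref{eq:rule} as a heuristic, and left open whether it extends to other Gaussian approximations or to weaker assumptions. Later work lowered the power of $p$, but its bounds still depend on tensor norms of derivatives and on a dimension.

We show that an upper bound needs neither. Theorem~\ref{thm:main} gives the best possible bound on $KL(g,f)$ in terms of $\KV(g,f)$ alone, for all log-concave $f$ and all Gaussian $g$. Theorem~\ref{thm:two} adds the matching lower bound under Dehaene's smoothness assumption. When $\Delta_3$ is of order $n^{-1/2}$, it proves \eqref{eq:rule} for $p\ll n$. This goes beyond the range $p^2\ll n$ in which the Laplace approximation is known to be accurate, so the rule also measures large errors correctly.

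Section~\ref{sec:not} fixes notation and reviews earlier bounds. Section~\ref{sec:prel} states three preliminary propositions, and Section~\ref{sec:main} the two theorems. Section~\ref{sec:comp} explains how to evaluate $\Psi$, and Section~\ref{sec:disc} discusses sharpness and limits. The main text outlines the arguments, and the appendix contains the full proofs.

\section{Notations and background}\label{sec:not}

\subsection{Notations}

Let $f\propto e^{-\phi_f}$ be a log-concave probability density on $\R^p$ and $g$ a nondegenerate Gaussian density. Both $KL(g,f)=\E_g\log(g/f)$ and $\KV$ are affine invariant, so we use coordinates $x$ in which $g$ is the standard Gaussian measure $\gamma$. Unless stated otherwise, expectations of functions of $x$ are taken under $\gamma$. With $F(x)=|x|^2/2-\phi_f(x)$,
\begin{equation}\label{eq:KLF}
KL(g,f)=\log\E e^F-\E F,\qquad \KV(g,f)=\Var F .
\end{equation}
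Adding a constant to $F$ changes neither quantity. If $\KV<\infty$, the convex function $\phi_f$ is finite almost everywhere, hence finite and continuous on $\R^p$. We call $F$ \emph{semiconcave} when $|x|^2/2-F$ is convex. We write
\[
k(t)=e^t-1-t,\qquad \rho(t)=k(t)/t^2=\int_0^1(1-y)e^{ty}\,dy .
\]
The function $\rho$ is increasing with $\rho(0)=1/2$, and $y\mapsto k(\sqrt y)$ is convex on $[0,\infty)$. The symbols $\varphi$, $\Phi$ and $\bar\Phi=1-\Phi$ denote the standard normal density, distribution function and tail on $\R$. The letters $c,C$ denote positive universal constants.

For $a,b\ge0$, define the semiconcave function
\begin{equation}\label{eq:G}
G_{a,b}(x)=\tfrac12\left[(x-b)^2-a^2\right]\mathbf 1_{\{x>b-a\}},\qquad x\in\R .
\end{equation}
For $b>0$, the density $f_{a,b}\propto e^{G_{a,b}}\varphi$ is log-concave. It is Gaussian to the left of $b-a$ and exponential with rate $b$ to the right. Finally, let $a_*=0.8399\ldots$ be the positive root of $(1-a^2)\Phi(a)=a\varphi(a)$, and set
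\[
V_*=\tfrac12a_*^2\,\Phi(a_*)=0.2820\ldots
\]

\subsection{Existing bounds}

For the Laplace approximation, \citet{KGB} and \citet{K23a,K23b} improved the total variation error from order $\Delta_3p^{3/2}$ to the optimal order $\Delta_3p$, up to tail terms. \citet{KS} replaced $p$ by an effective dimension, and \citet{PK} obtained bounds of this kind for skewed approximations. These results need only local smoothness, and some do not need global log-concavity. \citet{KK} expanded the log-normalizing constant with remainder $p^{L+1}/n^L$, assuming bounds on derivatives up to order $2L+2$. None of these results bounds the error by the KL variance alone.

The closest inequality comes from Gaussian concentration. Following \citet{PV}, \citet{Chen} proved that $\log\E e^F-\E F\le\frac12\Var F$ for \emph{concave} $F$. This covers targets for which the ratio $f/g$ is log-concave. It excludes any $f$ with less curvature than $g$ at even one point, which is the usual situation for a Laplace approximation. The difficulty of passing from convexity to semiconvexity in such inequalities is discussed by \citet{GMRS}.

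\section{Three preliminary propositions}\label{sec:prel}

The first proposition is a classical tool, which removes the dimension.

\begin{prop}[Localization lemma, \citealp{LS}]\label{prop:loc}
Let $u_1,u_2$ be continuous integrable functions on $\R^p$ with positive integrals. There are points $y_0,y_1\in\R^p$ and a positive affine function $\ell$ on $(0,1)$ such that
\[
\int_0^1u_i\big((1-t)y_0+ty_1\big)\,\ell(t)^{p-1}\,dt>0,\qquad i=1,2 .
\]
\end{prop}

The second selects the worst members of the family \eqref{eq:G}.

\begin{prop}[The extremal family]\label{prop:fam}
For each $v\in(0,V_*)$ there is a member $G_v$ of \eqref{eq:G}, with $b>0$ and $\E G_v^2=v$, such that $\beta(v)=\E k(G_v)/v$ has the following properties.
\begin{enumerate}
\item $\beta(v)\ge\rho(\sqrt v)$, and $\E k(G)\le\beta(v)\E G^2$ for every member $G$ with $\E G^2\le v$.
\item $\Var G_v$ is continuous in $v$. As $v\to V_*$, it tends to $V_*$ and $\E k(G_v)\to\infty$.
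\item As $v\to0$, $\E G_v=\mathcal O(v\log(1/v))$ and $\beta(v)=\dfrac12+\dfrac{(1+2^{1/3})^2+o(1)}{4\log(1/v)}$.
\end{enumerate}
\end{prop}

The third is the core of the paper. It says that no semiconcave function, in any dimension, does worse than this family.

\begin{prop}[The unnormalized bound]\label{prop:core}
Let $F$ be semiconcave on $\R^p$, with $\E e^F<\infty$ and $\E F^2\le v$ for some $v\in(0,V_*)$. Then $\E k(F)\le\beta(v)\,\E F^2$.
\end{prop}

\section{Gaussian approximations of log-concave distributions}\label{sec:main}

\subsection{Assumptions}

Theorem~\ref{thm:main} assumes only that $f$ is log-concave and $g$ is Gaussian. Thus $g$ may be the Laplace approximation, a Gaussian variational approximation or a Gaussian mean-field approximation.

Theorem~\ref{thm:two} also assumes that, in the coordinates that standardize $g$, the Hessian of $\phi_f$ is $\Delta_3$-Lipschitz in operator norm. For the Laplace approximation of a $C^3$ target, the best such constant is the $\Delta_3$ of \citet{D19}.

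\subsection{The optimal bound}

\subsubsection{Structure of the proof}

A counterexample to Proposition~\ref{prop:core} localizes to a segment carrying a strongly log-concave measure. On that segment, $F$ can become large quickly only by climbing steeply. Semiconcavity then forces a dip below zero before the climb, and the dip uses up part of $\E F^2$. We show that the best trade-off between the climb and the dip is a parabola \eqref{eq:G} under the Gaussian measure itself. Theorem~\ref{thm:main} follows by choosing the additive constant in $F$ so that $F$ and some $G_v$ have the same first two moments.

\subsubsection{Statement of the theorem}

\begin{thm}[An optimal deterministic BvM theorem]\label{thm:main}
For $0<V<V_*$, the maximum
\[
\Psi(V)=\max\left\{KL(\varphi,f_{a,b}):\ a\ge0,\ b>0,\ \KV(\varphi,f_{a,b})=V\right\}
\]
is attained. Set $\Psi(0)=0$. For every $p\ge1$, every log-concave density $f$ on $\R^p$ and every Gaussian $g$ with $\KV(g,f)<V_*$,
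\begin{equation}\label{eq:main}
KL(g,f)\le\Psi\big(\KV(g,f)\big).
\end{equation}
The function $\Psi$ is increasing, tends to infinity at $V_*$, and satisfies
\begin{equation}\label{eq:asym}
\Psi(V)=\frac V2\left(1+\frac{(1+2^{1/3})^2+o(1)}{2\log(1/V)}\right),\qquad V\to0 .
\end{equation}
For each $V\ge V_*$, the divergence is unbounded over the pairs with $\KV(g,f)=V$.
\end{thm}

By the definition of $\Psi$, the bound \eqref{eq:main} cannot be improved at any value of the KL variance.

\subsection{The two-sided approximation}

\begin{thm}[Relative accuracy of the KL variance]\label{thm:two}
Let $f$ be log-concave, and write $V=\KV(g,f)$.
\begin{enumerate}
\item For any Gaussian $g$, if $\Delta_3+\sqrt V\le c$, then
\[
\left|KL(g,f)-\tfrac12V\right|\le C\big(\Delta_3+\sqrt V\big)\,V .
\]
\item If $g=g_{LAP}$, then $V\le\Delta_3^2\,p(p+2)/4$. If moreover $\Delta_3\sqrt p\le c$, then
\[
\left|KL(g_{LAP},f)-\tfrac12V\right|\le C\Delta_3\sqrt p\;V .
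\]
\end{enumerate}
\end{thm}

Neither estimate has an additive remainder, and the second allows $V$ to be large. In particular,
\[
KL(g_{LAP},f)\le(1+C\Delta_3\sqrt p)\,\Delta_3^2\,p(p+2)/8\qquad\text{when }\Delta_3\sqrt p\le c .
\]
The order $\Delta_3^2p^2$ agrees with the total variation bounds cited above. What is new here is the relative accuracy of \eqref{eq:rule}. The following corollary is immediate.

\begin{cor}[Large datasets]
Let $f_n$ be log-concave posteriors on $\R^p$ with $\Delta_3=\mathcal O_P(n^{-1/2})$, as holds for fixed $p$ in the IID setting of \citet{D19}. If $p/n\to0$, then
\[
KL(g_{LAP,n},f_n)=\tfrac12\KV(g_{LAP,n},f_n)\left(1+\mathcal O_P\big(\sqrt{p/n}\big)\right).
\]
\end{cor}

\section{Computing the bound}\label{sec:comp}

Fix $s=b-a$ and put $R_j=\int_0^\infty y^je^{-sy-y^2/2}\,dy$. The stationarity condition for $G_v$ (Lemma~\ref{lem:unique}) reads
\[
(1-ab)(R_2-2aR_1)=2b(1-bR_0)^2 ,
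\]
which is a cubic equation in $b$. A solution with $0<ab<1$, $bR_0<1$ and $\E G_{a,b}^2<V_*$ is one of the $G_v$. It therefore gives a point of the graph of $\Psi$. The rounded values below are an illustration and are not used in any proof.
\[
\begin{array}{c|cccc}
s&2&1&0&-0.5\\\hline
a&0.263&0.365&0.551&0.702\\
V&0.00057&0.0103&0.0863&0.187\\
\Psi(V)&0.00046&0.0112&0.172&0.687
\end{array}
\]
For example, a KL variance below $0.01$ guarantees $KL(g,f)<0.012$, whatever the dimension.

\section{Discussion}\label{sec:disc}

\subsection{Validating a Gaussian approximation}

The divergence $KL(g,f)$ is the gap between the log-evidence and the evidence lower bound (ELBO). Theorem~\ref{thm:main} thus places the log-evidence in $[ELBO,\ ELBO+\Psi(\KV)]$. Both endpoints depend only on the mean and variance under $g$ of the unnormalized log-ratio. Pinsker's inequality gives $d_{TV}(g,f)\le\sqrt{\Psi(\KV)/2}$.

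\subsection{Scaling with dimensionality}

The factor $\Delta_3\sqrt p$ in Theorem~\ref{thm:two} is of the right order. Take $\phi_f=|x|^2/2+\Delta_3|x|^3/6$, fix $\varepsilon=\Delta_3\sqrt p$ and let $p\to\infty$. Since $\Var|x|^3\sim9p^2/2$, we have $\KV/p\to\varepsilon^2/8$. Laplace's method in the radial variable gives
\[
\frac{KL}p\to\frac\varepsilon6+\max_{t>0}\left[\log t-\frac{t^2-1}2-\frac{\varepsilon t^3}6\right]
=\frac{\varepsilon^2}{16}\left(1-\frac{7\varepsilon}{12}+\mathcal O(\varepsilon^2)\right).
\]

\subsection{Limits}

The theorems concern the exact KL variance. A Monte Carlo estimate of it carries its own error, which we do not analyze.

Without smoothness, $KL$ is not bounded below by a multiple of $\KV$. For $F(x)=-t^2(x-t)_+$ on $\R$ and $t\to\infty$, we have $KL\le\E|F|\sim t\bar\Phi(t)$, while $\KV\sim2t^2\bar\Phi(t)$.

Log-concavity cannot simply be dropped, since a distant mixture component is invisible to $\KV$.

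\section{Conclusion}

For a log-concave target, the KL variance alone bounds the error of any Gaussian approximation, and the worst case is one-dimensional. For the Laplace approximation, half the KL variance is asymptotically equal to the divergence as soon as $\Delta_3\sqrt p\to0$.

\appendix
\section*{Appendix}

Sections~\ref{app:fam}--\ref{app:two} prove, in order, Proposition~\ref{prop:fam}, Proposition~\ref{prop:core}, Theorem~\ref{thm:main} and Theorem~\ref{thm:two}.

We use the normal hazard rate $m=\varphi/\bar\Phi$. It is an increasing bijection from $\R$ onto $(0,\infty)$, with $m'=m(m-z)$ and $z<m(z)$. For $z>0$, $m(z)<z+1/z$. Moreover $0<m'<1$ and $m'$ is increasing \citep{Sam}.

Once $v$ and $\beta=\beta(v)$ are fixed, we write
\[
L(t)=k(t)-\beta t^2=t^2\big(\rho(t)-\beta\big).
\]

\section{The extremal family}\label{app:fam}

\subsection{Proof structure}

Write $G=G_{a,b}$, $s=b-a$, and
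\[
\sM=\E G,\qquad \sS=\E G^2,\qquad \sK=\E k(G).
\]
Let $\Omega=\{(a,b):\sM\ge0\}$ and $\Omega_v=\Omega\cap\{\sS=v\}$. We show that $\Omega_v$ is an arc on which $\sK$ has a unique maximizer. That maximizer is $G_v$.

\subsection{Proofs}

\begin{lem}[Level sets]\label{lem:level}
\req{Nothing.}
For each $b\ge0$, $\sM(\cdot,b)$ has a unique zero $a_0(b)>0$, which is the unique minimizer of $\sS(\cdot,b)$, and $\Omega=\{a\le a_0(b)\}$. We have $a_0(0)=a_*$ and $\sS(a_*,0)=V_*$. On $\Omega$,
\[
\partial_b\sS=-2\E[(x-b)G]<0 .
\]
For $0<v<V_*$, $\Omega_v$ is a continuous graph over an interval $[b_1,b_2]\subset(0,\infty)$, smooth in the interior. It runs from $(a_0(b_1),b_1)$ to $(0,b_2)$. Finally, $b_1\to0$ as $v\to V_*$, and $b_1\to\infty$ as $v\to0$.
\end{lem}

\begin{proof}
We have $\sM(0,b)>0$, $\partial_a\sM=-a\bar\Phi(s)$ and $\partial_a\sS=-2a\sM$. This gives the first claim. The values at $b=0$ follow from
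\[
2\sM(a,0)=(1-a^2)\Phi(a)-a\varphi(a),\qquad 4\sS(a,0)=(3-2a^2+a^4)\Phi(a)+(a^3-3a)\varphi(a).
\]
Since $(x-a-b)G\ge0$, on $\Omega$ we have $\E[(x-b)G]=\E[(x-a-b)G]+a\sM>0$. So $\sS(a_0(b),b)$ and $\sS(0,b)$ both decrease strictly to $0$, starting from $V_*$ and $3/8$ respectively. Let $b_1$ and $b_2$ be the points where they equal $v$. The remaining claims follow because $\partial_a\sS<0$ for $0<a<a_0(b)$.
\end{proof}

\begin{lem}[Uniqueness]\label{lem:unique}
\req{Lemma~\ref{lem:level}.}
Every interior critical point of $\sK$ on $\Omega_v$ is a strict local maximum. Hence $\sK$ has a unique maximizer $G_v$ on $\Omega_v$.
\end{lem}

\begin{proof}
Put $\langle\psi\rangle=\frac b{\varphi(s)}\int_s^\infty\psi\,d\gamma$, and
\[
\xi=b(x-b),\qquad u=1-ab,\qquad \delta=1-\langle1\rangle<1 .
\]
For $x>s$ we have $e^G\varphi=\varphi(s)e^{-b(x-s)}$. Direct integration gives
\begin{gather*}
\langle e^G\rangle=1,\qquad\langle\xi e^G\rangle=u,\qquad\langle\xi^2e^G\rangle=1+u^2,\\
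\langle\xi\rangle=b^2\delta,\qquad\langle\xi^2\rangle=b^2(u-\delta-b^2\delta).
\end{gather*}
Integration by parts gives $\langle xG\rangle=\langle G'\rangle=b\delta$, so $\langle\xi G\rangle=b^2(\delta-\langle G\rangle)$.

For $a>0$, the coefficients of the affine part of the parabola are smooth coordinates on the family. Perturbing the parabola by an affine function $h$, the first and second variations of $\sK-\frac\lambda2\sS$ are, up to a positive factor,
\[
\langle(e^G-1-\lambda G)h\rangle\qquad\text{and}\qquad Q(h)=\langle(e^G-\lambda)h^2\rangle .
\]
There are no boundary terms, because $G(s)=0$.

At an interior critical point, $\langle G\rangle>0$, and for some $\lambda$ the first variation vanishes for all $h$. The choice $h=x-a-b$ shows that $\lambda>0$. The choices $h=1$ and $h=\xi$ give
\[
\delta=\lambda\langle G\rangle>0,\qquad u=\lambda b^2\delta\in(0,1).
\]
Eliminating $\lambda$ gives the equation of Section~\ref{sec:comp}.

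The tangent direction to $\Omega_v$ is $h=\xi-\theta$, where $\theta=\langle\xi G\rangle/\langle G\rangle=b^2(\lambda-1)$. Note that $\langle\xi^2\rangle=b^2\delta(\theta-1)$. Put $\Lambda=\lambda(1-\delta)=1+(\theta-u)/b^2$. Multiplying the identity $2\langle G\rangle=\langle\xi^2\rangle/b^2-a^2(1-\delta)$ by $\lambda b^2$ yields
\[
u(\theta-1)=2u/\lambda+(1-u)^2\Lambda .
\]
Thus $\theta>1+2/\lambda$, and so $\Lambda>1$. Therefore
\begin{align*}
Q(\xi-\theta)&=1+(u-\theta)^2+u(\theta+1)-\theta^2\Lambda
=1+u^2-u(\theta-1)-\frac{\theta^2(\theta-u)}{b^2}\\
&<2u\Big(1-\frac1\lambda\Big)-\frac{\theta^2(\theta-u)}{b^2}
=\frac\theta{b^2}\Big(\frac{2u}\lambda-\theta(\theta-u)\Big)<0,
\end{align*}
where the last step uses $\theta>u$ and $\theta-u>2/\lambda$. Two distinct maximizers on the arc would have an interior local minimum between them, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fam}]
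\emph{Part 1.} The function $G_{0,b_2}$ is nonnegative. Jensen's inequality for $k(\sqrt{\cdot})$ gives $\sK(0,b_2)\ge k(\sqrt v)$, so $\beta\ge\rho(\sqrt v)>1/2$.

Suppose that $\sS\le v$ and $\E L(G)>0$. Where $\sM\le0$,
\[
\partial_a\E L(G)=-a\,\E[e^G-1-2\beta G]\le-a(1-2\beta)\sM\le0 .
\]
Lowering $a$ to $a_0(b)$ if necessary, we may therefore assume that $(a,b)\in\Omega$.

Now lower $b$ by $t$, keeping $a$ fixed. This amounts to reweighting $\gamma$ by $e^{tx-t^2/2}$. Each of $G$ and $L(G)$ is nonpositive to the left of some point and nonnegative to its right. Hence the inequalities $\E G\ge0$ and $\E L(G)>0$ persist. Since $\sS(a,0)\ge V_*>v$, we reach a point of $\Omega_v$ with $\sK>\beta v$. This contradicts the definition of $G_v$.

\emph{Part 2.} Let $v_n\to v\in(0,V_*)$. The parameters of $G_{v_n}$ are bounded, and any limit point $G$ lies in $\Omega_v$. Since $\partial_b\sS<0$ at $G_v$, there are members $G'_n\to G_v$ with $\sS=v_n$. Part 1 gives $\E k(G'_n)\le\E k(G_{v_n})$, so $\E k(G_v)\le\E k(G)$. By uniqueness $G=G_v$, which proves continuity.

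We have $\E e^G=\Phi(s)+\varphi(s)/b$. As $v\to V_*$, $b_1\to0$, so $\E k(G_v)\ge\sK(a_0(b_1),b_1)\to\infty$. The parameters of $G_v$ stay bounded, so this forces $b\to0$. The only point with $b=0$ and $\sS=V_*$ is $(a_*,0)$, where $\sM=0$. Hence $\Var G_v\to V_*$.

\emph{Part 3.} On $\Omega_v$ we have $b\delta=\langle xG\rangle>0$ by Lemma~\ref{lem:level}, that is, $b<m(s)$. As $v\to0$, it follows that $s\to\infty$ uniformly on $\Omega_v$, and that $\alpha=as\in[0,1]$. Substituting $x=s+y/s$ gives, uniformly,
\[
\E G^j=\varphi(s)s^{-1-2j}\left(\int_0^\infty(y^2/2-\alpha y)^je^{-y}\,dy+o(1)\right).
\]
For $j=1,2,3$ the integral equals $1-\alpha$, $6-6\alpha+2\alpha^2$ and $90-90\alpha+36\alpha^2-6\alpha^3$. Hence $s^2\sim2\log(1/v)$ and $\sM=\mathcal O(vs^2)$. Also, $\alpha$ runs from $0$ to $1+o(1)$ along $\Omega_v$.

Next, $|k(G)-G^2/2-G^3/6|\le G^4(1+e^G)$. Since $b\ge s$, the right side has mean $\mathcal O(\varphi(s)s^{-9})$. Thus
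\[
\frac\sK v=\frac12+\frac{r(\alpha)+o(1)}{6s^2},\qquad r(\alpha)=\frac{90-90\alpha+36\alpha^2-6\alpha^3}{6-6\alpha+2\alpha^2}.
\]
The derivative $r'$ has the sign of $-\alpha[(\alpha-2)^3+2]$. So $r$ is maximal at $\alpha=2-2^{1/3}$, where it equals $3(1+2^{1/3})^2$.
\end{proof}

\section{The unnormalized bound}\label{app:core}

\subsection{Proof structure}

A \emph{needle} is a probability density $\mu=e^{-W}$ on a bounded interval $(l,r)$, with $W\in C^2$ and $W''\ge1$. We also write $\mu$ for the measure. Reflections and normalized restrictions of needles are needles. Let $T:\R\to(l,r)$ be the increasing map that sends $\gamma$ to $\mu$, and let $I=\varphi\circ\Phi^{-1}$.

Lemma~\ref{lem:T} compares a needle with the Gaussian. Lemma~\ref{lem:red} simplifies the shape of a counterexample. Lemma~\ref{lem:dip} shows that a steep climb forces a dip. A connectedness argument then produces a counterexample inside the family \eqref{eq:G}.

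\subsection{Proofs}

\begin{lem}[Transport to the Gaussian]\label{lem:T}
\req{Nothing.}
\begin{enumerate}
\item $T'\le1$. For every finite union of intervals $\Gamma$, $\sum_{x\in\partial\Gamma\cap(l,r)}\mu(x)\ge I(\mu(\Gamma))$.
\item Let $F\in C^2$ with $F''\le1$, let $H=F\circ T$, and let $z_0>b\ge0$. If $H'(z_0)<z_0-b$, then $H'(z)<z-b$ for all $z\ge z_0$.
\item Let $F$ be semiconcave and differentiable at $T(z)$, with $F'(T(z))T'(z)\ge\sigma$ and $0<\sigma\le z$. Then
\[
F(T(z-w))\le F(T(z))-\sigma w+w^2/2\qquad\text{for all }w\ge0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Part 1.} This is the one-dimensional case of the contraction theorem of \citet{Caf}. Let $x=T(z)$. Integrating $W(x+y)\ge W(x)+W'(x)y+y^2/2$ on each side of $x$ gives
\begin{equation}\label{eq:haz}
\mu(x)/\bar\Phi(z)\ge m(W'(x)),\qquad\mu(x)/\Phi(z)\ge m(-W'(x)).
\end{equation}
Use the first inequality if $W'(x)\ge z$ and the second otherwise. In both cases $\mu(x)\ge\varphi(z)$, that is, $T'\le1$. The Gaussian isoperimetric inequality for $T^{-1}\Gamma$ gives the second claim.

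\emph{Part 2.} We first show that $H''(z)\le1$ wherever $0\le H'(z)\le m(z)$. Define $\zeta$ by $m(\zeta)=\mu(x)/\bar\Phi(z)=m(z)/T'(z)$. Part 1 and \eqref{eq:haz} give $\zeta\ge z$ and $\zeta\ge W'(x)$. Since $T''/T'=W'(T)T'-z$,
\[
H''\le T'^2+H'\,(\zeta T'-z).
\]
The identity $z/m=1-m'/m^2$ gives
\[
\zeta T'-z=\frac{m'(z)-T'^2m'(\zeta)}{m(z)}\le\frac{m'(z)(1-T'^2)}{m(z)}\le\frac{1-T'^2}{m(z)} .
\]
Hence $H''\le1$, as claimed.

Now suppose that $z_1>z_0$ is the first point where $H'(z_1)=z_1-b$. Just before $z_1$ we have $0<H'(z)<z-b<m(z)$. There, $H'(z)-(z-b)$ is negative and nonincreasing, so it cannot reach $0$.

\emph{Part 3.} Put $\sigma_1=\sigma/T'(z)\ge\sigma$, $b=z-\sigma\ge0$ and $y(w)=T(z)-T(z-w)\in[0,w]$. By semiconcavity,
\[
F(T(z-w))-F(T(z))\le-\sigma_1y(w)+y(w)^2/2=:H(z-w).
\]
Here $H$ is a quadratic with second derivative $1$ composed with $T$, and $H'(z)=z-b$. By Part 2, $H'(t)\ge t-b$ on $(b,z]$. Integrating proves the claim for $w\le\sigma$.

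For $w\ge\sigma$ we have $y(\sigma)\le y(w)\le w$. Convexity in $y$ gives
\[
H(z-w)\le\max\left(-\sigma^2/2,\ -\sigma_1w+w^2/2\right)\le-\sigma w+w^2/2 .\qedhere
\]
\end{proof}

Fix $v\in(0,V_*)$. Since $\beta\ge\rho(\sqrt v)$, we have $L\le0$ on $(-\infty,\sqrt v]$. A \emph{counterexample} is a needle $\mu$ and a continuous semiconcave function $F$ on $[l,r]$ such that
\[
\int F^2\,d\mu\le v\qquad\text{and}\qquad\int L(F)\,d\mu>0 .
\]
We call $F$ \emph{reduced} if it is piecewise polynomial, the set $\{F>0\}$ is an interval containing $r$, $F$ is $C^1$ on this interval, and $F'(r)\ge0$.

\begin{lem}[Reduction]\label{lem:red}
\req{Proposition~\ref{prop:fam}.}
If there is a counterexample with $F$ polynomial, there is a reduced one.
\end{lem}

\begin{proof}
\emph{Step 1: shortening.} Let $\eta=\int L(F)\,d\mu>0$. Call an interval $J$ of positive length \emph{good} if
\[
\int_J(v-F^2)\,d\mu\ge0\qquad\text{and}\qquad\int_J(L(F)-\eta)\,d\mu\ge0 .
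\]
The whole interval is good. A good interval contains a point where $L(F)\le0$ and a point where $L(F)\ge\eta$, so its length is bounded below. By compactness there is a shortest good interval. Restrict $\mu$ to it, and call it $[l,r]$.

For $x\in(l,r)$, neither $[l,x]$ nor $[x,r]$ is good. At least one of them satisfies the first inequality. So $\int(L(F)-\eta)\,d\mu$ is negative on exactly one of them, and positive on the other. By connectedness the negative side does not depend on $x$. After a reflection it is the left side. Hence $\int_x^rL(F)\,d\mu>0$ for all $x<r$. Also $L(F(r))\ge\eta$, so $F(r)>\sqrt v$.

\emph{Step 2: flattening.} If $\{F>0\}$ has several components, let $x_0$ be the right end of the last but one. Replace $F$ by $0$ on $[l,x_0]$. Since $F(x_0)=0$ and $F'(x_0)\le0$, semiconcavity is preserved. By Step 1 we still have a counterexample.

\emph{Step 3: the right end.} If $F'(r)<0$, let $[x_2,r]$ be the largest terminal interval on which $F$ decreases. There $F>\sqrt v$, so $x_2>l$ and $F'(x_2)=0$. Let $t_2=F(x_2)$, and choose $r'\in(x_2,r)$ with
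\[
(t_2^2-v)\,\mu([x_2,r'])=\int_{x_2}^r(F^2-v)\,d\mu .
\]
Replace $F$ by $t_2$ on $[x_2,r']$ and discard $(r',r]$. Before renormalizing, $\int(v-F^2)\,d\mu$ is unchanged. The function $L(\sqrt{\cdot})$ is convex and $L(\sqrt v)\le0$, so
\[
L(t)\le L(t_2)\,\frac{t^2-v}{t_2^2-v}\qquad\text{for }\sqrt v\le t\le t_2 .
\]
Thus $\int L(F)\,d\mu$ has not decreased.
\end{proof}

\begin{lem}[A steep climb forces a dip]\label{lem:dip}
\req{Lemma~\ref{lem:T}.}
Let $F$ be semiconcave and reduced on a needle $\mu$, and let $G=G_{a,b}$ with $a>0$ and $b\ge0$. Suppose that
\[
D(t)=\int\min(F_+,t)^2\,d\mu-\E\min(G_+,t)^2
\]
has a local minimum at some $\tau>0$. Then, for every convex nondecreasing $\psi:[0,\infty)\to\R$ with $\psi(0)=0$,
\begin{equation}\label{eq:dip}
\E\psi(G_-)\le\int\psi(F_-)\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
Put $\sigma=\sqrt{a^2+2\tau}$, $z=b+\sigma$ and $q=\bar\Phi(z)<1/2$. Let $N(t)=\mu(F>t)$ and $N_G(t)=\bar\Phi(b+\sqrt{a^2+2t})$. Then $D(t)=\int_0^t2y\,(N-N_G)(y)\,dy$, with $N_G(\tau)=q$ and $N_G'(\tau)=-I(q)/\sigma$.

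Minimality gives $N(\tau^-)\le q\le N(\tau)$, so $N(\tau)=q$. It also gives points $t_n\downarrow\tau$ with $N(t_n)\ge N_G(t_n)$. The set $A=\{F>\tau\}$ is a finite union of intervals. Bounding $N(\tau)-N(t_n)$ from below near each endpoint, we get
\begin{equation}\label{eq:coarea}
\sum_{x\in\partial A\cap(l,r)}\frac{\mu(x)}{|F'(x)|}\le\frac{I(q)}\sigma .
\end{equation}
In particular $F'\ne0$ at these endpoints.

\emph{Step 1: only the first crossing can be steep.} Let $x_1=\inf A$, and let $x\neq x_1$ be a point of $\partial A\cap(l,r)$. Extend $F$ by the constant $F(r)>0$ to the right of $r$. This preserves semiconcavity, because $F'(r)\ge0$. So $F$ lies below the parabola
\[
y\mapsto\tau+F'(x)(y-x)+(y-x)^2/2 ,
\]
whose minimum $\tau-F'(x)^2/2$ is reached at $y_0=x-F'(x)$.

We claim that $y_0>x_1$. This is clear if $F'(x)<0$. If $F'(x)>0$, the parabola is below $\tau$ on $(x-2F'(x),x)$, so this interval misses $A$, and $x_1\le x-2F'(x)$. Since $F>0$ to the right of $x_1$, we conclude that $|F'(x)|\le\sqrt{2\tau}<\sigma$.

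\emph{Step 2: the first crossing is steep.} Let $\Gamma=(x_1,r)\setminus A$ and $\omega=\mu(\Gamma)\le1-q$. By Step 1 and Lemma~\ref{lem:T}(1), the points other than $x_1$ contribute at least $I(\omega)/\sqrt{2\tau}$ to \eqref{eq:coarea}. Hence $I(\omega)<I(q)$, which forces $\omega<q$. So $\mu((l,x_1))=1-q-\omega>0$, and $x_1$ appears in the sum.

We use the inequality $I(\omega)\ge4\omega(1-\omega)I(\frac12)$ on $[0,\frac12]$. To check it, note that $I''=-1/I$, so the difference of the two sides is concave and then convex. The difference vanishes at $0$, and vanishes together with its derivative at $\frac12$. It is therefore nonnegative.

Let $\kappa=(1-q)/(1-q-\omega)\ge1$. Then $1/\kappa\ge1-2\omega>0$, and
\begin{equation}\label{eq:steep}
\frac{\mu(x_1)}{F'(x_1)}\le\frac{I(q)-I(\omega)}\sigma\le\frac{(1-2\omega)^2I(q)}\sigma\le\frac{\varphi(z)}{\kappa^2\sigma}.
\end{equation}

\emph{Step 3: the dip.} Let $\mu'$ be the needle obtained by restricting $\kappa\mu$ to the initial interval of $\mu$-measure $1/\kappa$, and let $T$ be its transport map. Since $\mu'((l,x_1))=1-q$, we have $T(z)=x_1$ and $T'(z)=\varphi(z)/(\kappa\mu(x_1))$. The function $F/\kappa$ is semiconcave, and \eqref{eq:steep} says that $F'(x_1)T'(z)/\kappa\ge\sigma$. Lemma~\ref{lem:T}(3) gives, for $w\ge0$,
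\[
F(T(z-w))/\kappa\le\tau-\sigma w+w^2/2=\tfrac12\left[(z-w-b)^2-a^2\right].
\]
Since $G_-$ vanishes to the right of $z$, this shows that $F_-\circ T\ge\kappa G_-$. Therefore
\[
\int\psi(F_-)\,d\mu\ge\frac1\kappa\int\psi(F_-)\,d\mu'\ge\frac1\kappa\E\psi(\kappa G_-)\ge\E\psi(G_-).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Suppose that $\E L(F)>0$. Replacing $F$ by $tF$ with $t<1$ close to $1$, we may assume that $\E F^2<v$. Apply Proposition~\ref{prop:loc} to $v-F^2$ and $L(F)$, each multiplied by the Gaussian density. The resulting segment is not a point, because $L\le0$ on $[-\sqrt v,\sqrt v]$. Parametrized by arc length, it carries a needle and a counterexample, with both inequalities strict.

Bernstein polynomials approximate the convex function $x^2/2-F$ uniformly and preserve convexity. So we may take $F$ polynomial and then, by Lemma~\ref{lem:red}, reduced.

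Let $w=\int F_+^2\,d\mu\in(0,v]$. The quantity $\E(G_{a,b})_+^2$ is continuous and decreases strictly to $0$ in each parameter. At $(0,0)$ it equals $3/8>w$. So the set of $(a,b)\in[0,\infty)^2$ where it equals $w$ is a compact arc, joining the axis $a=0$ to the axis $b=0$.

On this arc, let $S_1$ be the set where $D(t)\ge0$ for all $t$. Let $S_2$ be the set where \eqref{eq:dip} holds for all $\psi$ as in Lemma~\ref{lem:dip}. Both sets are closed. The end $a=0$ lies in $S_2$, because $G_-=0$ there. Since $D(0)=D(\infty)=0$, Lemma~\ref{lem:dip} shows that $S_1\cup S_2$ is the whole arc.

On $S_2$, the choice $\psi(t)=t^2$ gives $\E G^2\le\int F^2\,d\mu\le v<V_*$. By Lemma~\ref{lem:level}, the end $b=0$ is therefore not in $S_2$, so it is in $S_1$. By connectedness there is some $G\in S_1\cap S_2$.

The variables $F_+^2$ and $G_+^2$ have the same mean. The condition $D\ge0$ says that $\int(F_+^2-y)_+\,d\mu\le\E(G_+^2-y)_+$ for all $y\ge0$, which is the convex order. Since $L(\sqrt{\cdot})$ is convex,
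\[
\int L(F_+)\,d\mu\le\E L(G_+).
\]
The function $\psi(t)=-L(-t)$ is convex and nondecreasing on $[0,\infty)$, because $\beta\ge1/2$. So \eqref{eq:dip} gives
\[
\int L(-F_-)\,d\mu\le\E L(-G_-).
\]
Adding the two inequalities yields $\E L(G)>0$, with $\E G^2\le v$. This contradicts Proposition~\ref{prop:fam}(1).
\end{proof}

\section{The optimal bound}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=\Var F<V_*$. If $V=0$ then $f=g$. Otherwise, since $\Var G_v\le v$, Proposition~\ref{prop:fam}(2) gives some $v$ with $\Var G_v=V$. Choose the additive constant in $F$ so that $\E F=\E G_v$. Then $\E F^2=v$, and Proposition~\ref{prop:core} gives
\[
\E k(F)\le\beta(v)v=\E k(G_v).
\]
The means agree, so $\E e^F\le\E e^{G_v}$. By \eqref{eq:KLF},
\[
KL(g,f)\le\log\E e^{G_v}-\E G_v .
\]
This applies in particular to every $f_{a,b}$ with KL variance $V$. So $G_v$ attains the maximum defining $\Psi(V)$, and \eqref{eq:main} follows. We have
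\[
\Psi(V)=\log\big(1+\E G_v+\beta(v)v\big)-\E G_v,\qquad V=v-(\E G_v)^2 .
\]
Here $v\to V_*$ as $V\to V_*$, and $v\to0$ as $V\to0$. Parts 2 and 3 of Proposition~\ref{prop:fam} thus give the blow-up at $V_*$ and the expansion \eqref{eq:asym}.

Finally, take the product of $f$ with $\mathcal N(\sqrt t,1)$ and of $g$ with $\mathcal N(0,1)$. This adds $t$ to $\KV$ and $t/2$ to $KL$. Hence $\Psi$ is increasing, and $KL$ is unbounded at each $V\ge V_*$.
\end{proof}

\section{The two-sided approximation}\label{app:two}

\subsection{Proof structure}

Part 1 of Theorem~\ref{thm:two} is proved on needles. Part 2 uses the stochastic representation of $\log\E e^F$ due to \citet{BD}, which \citet{Chen} also used in the concave case. That argument leaves an additive error $\mathcal O(\Delta_3^3)$, which Part 1 then removes.

\subsection{Proofs}

\begin{lem}[Smooth functions on a needle]\label{lem:smooth}
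\req{Lemma~\ref{lem:T}.}
Let $\mu$ be a needle and $0<\eta\le c$. Suppose that $F''\le1$, that $F''$ is $\eta$-Lipschitz, and that $v=\int F^2\,d\mu\le\eta^2$. Then $\int|k(F)-F^2/2|\,d\mu\le C\eta v$.
\end{lem}

\begin{proof}
Assume $v>0$. We have $|k(t)-t^2/2|\le|t|^3+e^t\mathbf 1_{\{t>1\}}$. By symmetry, it suffices to integrate to the right of the median.

For $i\ge1$, define $x_i$ by $\mu((x_i,r))=2^{-i}$, and let $d_i=x_{i+1}-x_i$. By log-concavity, the hazard rate $\mu(x)/\mu((x,r))$ is nondecreasing and $\mu(x)/\mu((l,x))$ is nonincreasing. So the $d_i$ are nonincreasing, and $\mu$ varies by a factor of at most $2$ on $[x_i,x_{i+1}]$. Also $d_1\le1$, since $T'\le1$.

It follows that $d_i^{-1}\int_{x_i}^{x_{i+1}}F^2\,dx\le2^{i+2}v$. On this interval, $F$ is within $\eta$ of its quadratic Taylor polynomial at $x_i$. Equivalence of norms on quadratic polynomials gives
\[
|F(x_i)|+d_i|F'(x_i)|+d_i^2|F''(x_i)|\le C\big(\sqrt{2^iv}+\eta\big).
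\]
Let $j\ge1$ be the largest integer with $2^jv\le2\eta^2$, so that $2^{-j}<v/\eta^2$. Then $|F|\le C\eta$ on $[x_1,x_{j+1}]$. For $n\ge1$, since $x_{j+n}-x_j\le nd_j$, Taylor's formula at $x_j$ gives
\[
|F|\le C\eta n^3,\qquad d_j|F'|\le C\eta n^2\qquad\text{on }[x_j,x_{j+n}].
\]
Therefore
\[
\int_{x_1}^r|F|^3\,d\mu\le C\eta v+C\eta^3\sum_{n\ge1}n^92^{-j-n}\le C\eta v .
\]

Now take $n=\lfloor\eta^{-1/4}\rfloor$, $z_0=T^{-1}(x_{j+n})$ and $H=F\circ T$. For small $\eta$, we have $|F|\le1$ on $[x_1,x_{j+n}]$ and $z_0\ge1$, so $m(z_0)\le2z_0$. The hazard rate of $\mu$ at $x_{j+n}$ equals $m(z_0)/T'(z_0)$, and it is at least $(\log2)/d_j$. Hence
\[
|H'(z_0)|\le C\eta^{1/2}m(z_0)<z_0/2 .
\]
By Lemma~\ref{lem:T}(2), $H'(z)<z-z_0/2$ for all $z\ge z_0$. Thus
\[
\int_{x_{j+n}}^re^F\,d\mu\le\frac{2e\,\varphi(z_0)}{z_0}\le4e\,2^{-j-n}\le\frac{4e\,2^{-n}v}{\eta^2}\le C\eta v .\qedhere
\]
\end{proof}

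\begin{proof}[Proof of Theorem~\ref{thm:two}, Part 1]
Assume $V>0$, normalize $\E F=0$, and let $\eta=2(\Delta_3+\sqrt V)$. Let $C_1\ge1$ be the constant of Lemma~\ref{lem:smooth}, and suppose that $\E|k(F)-F^2/2|>C_1\eta V$. Apply Proposition~\ref{prop:loc} to $\eta^2-F^2$ and $|k(F)-F^2/2|-C_1\eta F^2$, each multiplied by the Gaussian density. The segment is not a point, since $|k(t)-t^2/2|\le\eta t^2$ for $|t|\le\eta$. We obtain a needle that contradicts Lemma~\ref{lem:smooth}.

Hence $|\E k(F)-V/2|\le C_1\eta V$. Since $KL=\log(1+\E k(F))$ and $V\le\eta$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}, Part 2]
Normalize $\phi_f(0)=0$. Then
\[
\|\nabla^2F(x)\|\le\Delta_3|x|,\qquad|\nabla F(x)|\le\Delta_3|x|^2/2,\qquad|F(x)|\le\Delta_3|x|^3/6 .
\]
The Gaussian Poincar\'e inequality gives $V\le\E|\nabla F|^2\le\Delta_3^2\,p(p+2)/4$. From now on, let $\varepsilon=\Delta_3\sqrt p\le1/26$.

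\emph{Step 1: tails.} For $|x|\le12\sqrt p$ we have $|x|^2/3\le\phi_f\le2|x|^2/3$. By convexity, $\phi_f\ge4\sqrt p\,|x|$ outside this ball. Integrating over $[-1,1]^p$ gives $\int e^{-\phi_f}\ge2^pe^{-2p/3}\ge1$. Also $\int e^{-2\sqrt p|x|}\,dx\le\int e^{-2\|x\|_1}\,dx=1$. Hence
\begin{equation}\label{eq:tail}
\mathbb P_f(|x|>t)\le e^{-2t\sqrt p}\qquad\text{for }t\ge12\sqrt p .
\end{equation}
The same bound holds under $\gamma$.

\emph{Step 2: the representation.} Let $B$ be a Brownian motion in $\R^p$ with filtration $(\mathcal F_t)$. For an adapted process $u$, write $U=\int_0^1u_t\,dt$, $\|u\|^2=\E\int_0^1|u_t|^2\,dt$ and
\[
J(u)=\E F(B_1+U)-\E F(B_1)-\tfrac12\|u\|^2 .
\]
We use two facts \citep[Proposition 1 and Theorem 2]{Leh}.
\begin{itemize}
\item The law of $B_1+U$ has relative entropy at most $\|u\|^2/2$ with respect to $\gamma$. By the Gibbs variational principle, $J(u)\le KL(g,f)$.
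\item On a suitable filtered space, the F\"ollmer drift $u^*$ satisfies $B_1+U^*\sim f$ and $\|u^*\|^2=2KL(f,g)$. Hence $J(u^*)=KL(g,f)$.
\end{itemize}
The drift $u_t^*$ is the logarithmic gradient of $e^F*\mathcal N(0,(1-t)I_p)$ at the current position. For $t>0$, the bounds $F\le|x|^2/2$ and $|\nabla F|\le\Delta_3|x|^2/2$ allow differentiation under the integral. This gives $u_t^*=\E[\nabla F(B_1+U^*)\mid\mathcal F_t]$.

Let $Z_t=\E[\nabla F(B_1)\mid\mathcal F_t]$. The Clark--Ocone formula gives $\|Z\|^2=V$. By adaptedness, $\E[\nabla F(B_1)\cdot U]=\langle Z,u\rangle$, the inner product associated with $\|\cdot\|$.

\emph{Step 3: expansion.} With $R=\max(|B_1|,|B_1+U|)$, Taylor's formula gives
\[
|F(B_1+U)-F(B_1)-\nabla F(B_1)\cdot U|\le\tfrac12\Delta_3R\,|U|^2 .
\]
For both $u=u^*$ and $u=Z$, Jensen's inequality and \eqref{eq:tail} give
\[
\|U\|_{L^4}\le C\Delta_3p,\qquad\|R\|_{L^4}\le C\sqrt p,\qquad\mathbb P(R>13\sqrt p)\le2^{1-p}.
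\]
For $u=Z$, the last bound also uses $\|U\|_{L^p}\le\frac12\Delta_3\||B_1|^2\|_{L^p}\le\frac32\Delta_3p$, which gives $\mathbb P(|U|>\sqrt p)\le(3\varepsilon/2)^p$.

By H\"older's inequality,
\[
\E\left[R|U|^2\mathbf 1_{\{R>13\sqrt p\}}\right]\le C\Delta_3^2p^{5/2}2^{-p/4}\le C\Delta_3^2 .
\]
Since $\E|U|^2\le\|u\|^2$, both drifts satisfy
\[
\left|J(u)-\langle Z,u\rangle+\tfrac12\|u\|^2\right|\le\tfrac{13}2\varepsilon\|u\|^2+C\Delta_3^3 .
\]
Take $u=Z$ for the lower bound. For the upper bound, take $u=u^*$ and complete the square. This gives
\[
\frac{(1-13\varepsilon)V}2-C\Delta_3^3\le KL(g,f)\le\frac V{2(1-13\varepsilon)}+C\Delta_3^3 .
\]
If $V\ge\Delta_3^2$, then $\Delta_3^3\le\varepsilon V$ and the claim follows. If $V<\Delta_3^2$, it follows from Part 1.
\end{proof}

\end{document}
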